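\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\stab}{\operatorname{Stab}}

\title{\textsc{A short proof of non-uniqueness and the triangle condition for percolation on nonunimodular graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider Bernoulli bond percolation on a graph with a nonunimodular quasi-transitive group of automorphisms. Hutchcroft proved that the tilted susceptibility stays finite beyond the critical point for every tilt $\lambda\in(0,1)$, and deduced that $p_c<p_h\leq p_u$ and that the triangle condition holds at $p_c$. We give a short, direct proof of this theorem in full generality. The only percolation results we assume are the Harris and BK inequalities and the sharpness of the phase transition. The main new step is a counting argument showing that every sufficiently large set of vertices has a good chance of being connected to a much higher level.
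\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

Let $G=(V,E)$ be an infinite, connected, locally finite graph. \textbf{Bernoulli bond percolation} with parameter $p$ is the random subgraph $G[p]$ in which each edge is \textbf{open} (present) with probability $p$ and \textbf{closed} (absent) otherwise, independently of the other edges. We write $\bP_p$ and $\bE_p$ for its law and expectation. The components of $G[p]$ are its \textbf{clusters}, and $K_v$ is the cluster containing $v$. The \textbf{critical parameter} and the \textbf{uniqueness threshold} are
\begin{align*}
p_c(G)&=\inf\{p: G[p]\text{ has an infinite cluster a.s.}\},\\
p_u(G)&=\inf\{p: G[p]\text{ has exactly one infinite cluster a.s.}\}.
\end{align*}

Benjamini and Schramm \cite{BS96} conjectured that $p_c<p_u$ for every nonamenable quasi-transitive graph. Grimmett and Newman \cite{GN} had already shown this for the product of $\Z^d$ with a regular tree of large degree. Much of the subsequent progress needed either a perturbative hypothesis \cite{NP,PSN,Sch} or special structure such as planarity \cite{BS01}. In 2017, Hutchcroft \cite{H} settled the whole nonunimodular case.

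To state his result, recall that a subgroup $\Gamma\subseteq\Aut(G)$ is \textbf{quasi-transitive} if it has finitely many orbits on $V$. Its \textbf{modular function}\footnote{When $\Gamma$ is not transitive, the function used in \cite{H} differs from this one by a positive factor depending only on the orbits of $x$ and $y$. This has no effect on any of the thresholds defined below.} is
\[
\Delta(x,y)=\frac{|\stab_y x|}{|\stab_x y|},
\]
where $\stab_x y$ denotes the orbit of $y$ under the stabiliser of $x$ in $\Gamma$. We call $\Gamma$ \textbf{nonunimodular} if $\Delta(x,y)\neq1$ for some $x$ and $y$ in the same orbit.

\begin{thm}[Hutchcroft]
\label{thm:pcpu}
If a connected, locally finite graph $G$ has a quasi-transitive nonunimodular group of automorphisms $\Gamma$, then $p_c(G)<p_u(G)$.
\end{thm}

The hypothesis holds, for instance, for the product of any quasi-transitive graph with a regular tree of degree at least three. The purpose of this paper is to give a short proof of Theorem~\ref{thm:pcpu} and of its companions, Theorems \ref{thm:pcph}, \ref{thm:triangle} and \ref{thm:pcpt} below.

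A short proof was known for products of regular trees \cite{Htrees}, but we know of no proof in the general case other than the original one. A recent preprint of OpenAI \cite{OAI} proves the Benjamini--Schramm conjecture for bond percolation in full. Its new arguments concern unimodular graphs, and it quotes the nonunimodular case from \cite{Hhyp,H}. The result it quotes also follows from the proof given here; see Section~\ref{sec:remarks}.

\subsection{Light and heavy clusters}

A set $K\subseteq V$ is \textbf{light} if $\sum_{x\in K}\Delta(v,x)<\infty$ and \textbf{heavy} otherwise; the choice of $v$ is immaterial. Following H\"aggstr\"om, Peres, and Schonmann \cite{HPS}, define the \textbf{heaviness transition} by
\[
p_h(G,\Gamma)=\inf\{p: G[p]\text{ has a heavy cluster a.s.}\}.
\]

\begin{thm}[Hutchcroft]
\label{thm:pcph}
Under the hypotheses of Theorem~\ref{thm:pcpu}, we have $p_c(G)<p_h(G,\Gamma)\leq p_u(G)$. If $p_c<p<p_h$ then $G[p]$ has infinitely many infinite clusters almost surely, all of them light.
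\end{thm}

\subsection{The triangle condition}

Let $T_p(x,y)=\bP_p(x\leftrightarrow y)$ be the \textbf{two-point function}, viewed as a matrix indexed by $V$. The \textbf{triangle diagram} is $\nabla_p(v)=T_p^3(v,v)$. Its finiteness at $p_c$ is Aizenman and Newman's criterion \cite{AN} for mean-field critical behaviour.

\begin{thm}[Hutchcroft]
\label{thm:triangle}
Under the hypotheses of Theorem~\ref{thm:pcpu}, we have $\nabla_{p_c}(v)<\infty$ for every $v\in V$.
\end{thm}

Mean-field critical exponents are deduced from Theorems \ref{thm:triangle} and \ref{thm:pcpt} in \cite[Section 7]{H}. We do not revisit that deduction.

\subsection{The tilted susceptibility}

For $\lambda\in\R$, the \textbf{tilted susceptibility} and its critical value are
\[
\chi_{p,\lambda}(v)=\sum_{x\in V}T_p(v,x)\Delta^\lambda(v,x),
\qquad
p_c(G,\Gamma,\lambda)=\sup\{p:\chi_{p,\lambda}(v)<\infty\text{ for all }v\},
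\]
and the \textbf{tiltability threshold} is $p_t(G,\Gamma)=\sup_\lambda p_c(G,\Gamma,\lambda)$. The following is the main theorem of \cite{H}. The three theorems above follow from it in a few lines.

\begin{thm}[Hutchcroft]
\label{thm:pcpt}
Let $\Gamma$ be a quasi-transitive nonunimodular group of automorphisms of a connected, locally finite graph $G$, and let $0<\lambda<1$. Then
\[
p_c(G)<p_c(G,\Gamma,\lambda)\leq p_t(G,\Gamma).
\]
\end{thm}

\subsection{Organisation and overview}

Think of $\log\Delta(v,x)$ as the height of $x$ above $v$.

\begin{itemize}
\item Section~\ref{sec:background} constructs a convenient height function and lists the results we assume.
\item Section~\ref{sec:climbing} contains two estimates at $p_c$, governed by the same exponent $\alpha\geq1$. A single vertex is connected to height $t$ above it, within a half-space, with probability $O(e^{-\alpha t})$. On the other hand, \emph{every} set of at least $C_\eps e^{(\alpha+\eps)t}$ vertices makes such a connection with probability at least $1/2$.
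\item Section~\ref{sec:moments} studies the number of points at which a critical cluster leaves a slab through the top. Comparing the two estimates bounds its moments of every order less than one. The tree-graph inequality upgrades this to a first moment bound.
\item Section~\ref{sec:tiltable} cuts an arbitrary open path into slab crossings and proves Theorem~\ref{thm:pcpt}.
\item Section~\ref{sec:consequences} deduces Theorems \ref{thm:pcpu}--\ref{thm:triangle}, and Section~\ref{sec:remarks} contains some remarks.
\end{itemize}

\paragraph{Relation to earlier work.}
In \cite{H}, Theorem~\ref{thm:pcpt} is proved by contradiction. One half of the argument is a tilted version of the Aizenman--Barsky differential inequality \cite{AB}. The other half consists of a first and second moment analysis of the phase $p<p_t$, a study of clusters seen from their highest point, and a bootstrap in several stages that carries fractional moment bounds from slabs to the whole graph. It uses Reimer's inequality, Tim\'ar's random layers, and the absence of infinite clusters at $p_c$ \cite{Hexp,Timar}. None of these ingredients is needed here. Proposition~\ref{prop:sets} replaces the study of highest points. We then pass to first moments while still inside a slab, which makes both the differential inequality and the long bootstrap unnecessary.

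Several ideas are borrowed, and are proved again below. From \cite{H} we take the tilted framework, the exponent $\alpha$ and its properties (Lemma~\ref{lem:alpha}; see also \cite{Hexp}), the plan of bounding moments of order less than one with the help of slightly subcritical percolation, and the deductions of Section~\ref{sec:consequences}. The sprinkling argument that ends Section~\ref{sec:tiltable} is the version in \cite{H} of an argument from \cite{AN}. Lemma~\ref{lem:HW} is the Hammersley--Welsh decomposition \cite{HW}. Hutchcroft \cite{Hsaw} adapted it to self-avoiding walk on nonunimodular graphs, and Hutchcroft and Pan \cite{HP} applied it to percolation on products of trees with amenable Cayley graphs and on lamplighter graphs over trees. The latter paper also uses exponential tails to compare crossing probabilities with expectations. Our contribution is Proposition~\ref{prop:sets} and the route from it to a first moment bound in Section~\ref{sec:moments}.

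\section{Background and basic tools}
\label{sec:background}

From now on $G$ and $\Gamma$ are as in Theorem~\ref{thm:pcpt}. We let $\cO\subseteq V$ contain one vertex from each orbit, and write $d$ for the graph distance and $D$ for the maximum degree. Counting paths gives $p_c\geq1/D>0$. A function $F$ on $V^2$ is \textbf{invariant} if $F(\gamma x,\gamma y)=F(x,y)$ for all $\gamma\in\Gamma$.

\subsection{Mass transport and the height function}

The modular function is invariant and satisfies the \textbf{cocycle identity} $\Delta(x,y)\Delta(y,z)=\Delta(x,z)$; see \cite[Theorem 8.10]{LP}. The \textbf{tilted mass-transport principle} \cite[Section 8.2]{LP} states that
\begin{equation}
\label{eq:MTP}
\sum_{v\in\cO}\sum_{x\in V}F(v,x)=\sum_{v\in\cO}\sum_{x\in V}F(x,v)\Delta(v,x)
\end{equation}
for every invariant $F:V^2\to[0,\infty]$. (If $F$ is the indicator of the orbit of a pair $(y,z)$, both sides equal $|\stab_y z|$.) For a non-negative matrix $M$ indexed by $V$, put
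\[
\|M\|_\lambda=\sup_{v\in V}\sum_{x\in V}M(v,x)\Delta^\lambda(v,x).
\]
Then $\|T_p\|_\lambda=\max_v\chi_{p,\lambda}(v)$, and the cocycle identity gives $\|MM'\|_\lambda\leq\|M\|_\lambda\|M'\|_\lambda$.

By nonunimodularity there are $y\in V$ and $\gamma\in\Gamma$ with $\Delta(y,\gamma y)>1$. Since $\Delta(y,\gamma^ny)=\Delta(y,\gamma y)^n$, the function $\Delta(x,\cdot)$ is unbounded for every $x$.

\begin{lemma}
\label{lem:height}
There exist $h:V\to\R$ and an integer $N\geq1$ with the following properties.
\begin{enumerate}
\item The function $h(y)-h(x)$ is invariant, and its difference from $\log\Delta(x,y)$ is bounded.
\item Every vertex $x$ has a neighbour $x'$ with $h(x')\geq h(x)+1/N$.
\end{enumerate}
\end{lemma}

\begin{proof}
By quasi-transitivity, there is an $N$ such that every $x$ is within distance $N$ of some $y$ with $\log\Delta(x,y)>1$. Fix a vertex $o$ and set
\[
h(x)=\max\bigl\{\log\Delta(o,y)-d(x,y)/N \,:\, d(x,y)\leq N\bigr\}.
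\]
By the cocycle identity, $h(x)-\log\Delta(o,x)$ depends only on the orbit of $x$, which gives item 1. By the choice of $N$, the maximum is attained at some $y\neq x$. For item 2, let $x'$ be the vertex following $x$ on a geodesic to $y$.
\end{proof}

We call $h(x)$ the \textbf{height} of $x$. An \textbf{ascent} is a path that gains at least $1/N$ in height at each step; there is an infinite ascent starting from each vertex. For real $a<b$, define the \textbf{half-space} $H_a=\{x:h(x)\geq a\}$ and the \textbf{slab} $S_{a,b}=H_a\setminus H_b$. We write $A\xleftrightarrow{S}A'$ for the event that $A$ and $A'$ are joined by an open path, possibly of length zero, with all its vertices in $S$.

\subsection{Correlation inequalities and sharpness}

Call an event a \textbf{connection event} if it says that at least one member of some given family of finite edge sets is entirely open. Its probability is a supremum of increasing polynomials in $p$, and so is increasing and left-continuous in $p$. We use the following two inequalities; see \cite[Chapter 2]{Grimmett}.
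\begin{itemize}
\item \textbf{The Harris inequality.} The probability that several increasing events all occur is at least the product of their probabilities.
\item \textbf{The BK inequality.} The probability that several connection events occur \emph{disjointly}, that is, using pairwise disjoint sets of open edges, is at most the product of their probabilities.
\end{itemize}
For $v\in S\subseteq V$, let $K_v^S=\{x:v\xleftrightarrow{S}x\}$. If $x,y\in K^S_v$, then for some $z$ the connections from $v$ to $z$, from $z$ to $x$, and from $z$ to $y$ occur disjointly in $S$. Applying the BK inequality and summing over $x$, $y$ and $z$ gives the \textbf{tree-graph inequality} \cite{AN}
\begin{equation}
\label{eq:tree}
\sup_{v\in S}\bE_p\bigl[|K_v^S|^2\bigr]\leq\Bigl(\sup_{v\in S}\bE_p|K_v^S|\Bigr)^3.
\end{equation}

Our last input is the sharpness of the phase transition, which goes back to \cite{AB,AN,Men}. The version for all quasi-transitive graphs is due to Antunovi\'c and Veseli\'c \cite{AV}.

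\begin{thm}[Sharpness]
\label{thm:sharp}
For every $p<p_c$ there exists $c_p>0$ such that $\bP_p(|K_v|>n)\leq e^{-c_pn}$ for all $v\in V$ and $n\geq1$. In particular, $\sup_v\bE_p|K_v|<\infty$.
\end{thm}

\noindent\textbf{Notation.} The constants $C_1,C_2,C_3$ are positive and depend only on $(G,\Gamma)$. The same is true of the multiplicative constant hidden in the symbol $\preceq$. Any further dependence is shown by a subscript, as in $\preceq_\theta$.

\section{Climbing from a vertex and from a set}
\label{sec:climbing}

For $v\in S_{a,b}$, write $K_v^{a,b}$ for the cluster of $v$ inside $S_{a,b}$. Its \textbf{exit set} is
\[
Z_v^{a,b}=\bigl\{y\in H_b: y\text{ is joined to }K_v^{a,b}\text{ by an open edge}\bigr\}.
\]
This set is non-empty exactly when $v\xleftrightarrow{H_a}H_b$. It is determined by the edges that have an endpoint in $S_{a,b}$, and so is independent of the configuration inside $H_b$. Conditioning on it, we find that
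\begin{equation}
\label{eq:markov}
\bP_p\bigl(v\xleftrightarrow{H_a}H_{b+t}\bigr)\geq
\bP_p\bigl(|Z_v^{a,b}|\geq m\bigr)\inf_{A\subseteq H_b,\ |A|\geq m}\bP_p\bigl(A\xleftrightarrow{H_b}H_{b+t}\bigr)
\end{equation}
for all $t\geq0$ and $m\geq1$. In this section we bound the left-hand side from above and the infimum from below.

\subsection{The climbing exponent}

For $t\geq0$, let
\[
u_p(t)=\min_{v\in V}\bP_p\bigl(v\xleftrightarrow{H_{h(v)}}H_{h(v)+t}\bigr).
\]
The probability here depends on $v$ only through its orbit. Thus the minimum is attained, and $u_p(t)$ is left-continuous in $p$ and decreasing in $t$. Since $H_{h(x)}\subseteq H_b$ and $H_{h(x)+t}\subseteq H_{b+t}$ when $x\in H_b$, we have
\begin{equation}
\label{eq:onepoint}
\bP_p\bigl(x\xleftrightarrow{H_b}H_{b+t}\bigr)\geq u_p(t)\qquad\text{for every }x\in H_b.
\end{equation}
Taking $m=1$, $a=h(v)$ and $b=a+s$ in \eqref{eq:markov} therefore gives
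\begin{equation}
\label{eq:supermult}
u_p(s+t)\geq u_p(s)u_p(t).
\end{equation}
Define the \textbf{climbing exponent}
\[
\alpha=\inf_{t>0}\frac{-\log u_{p_c}(t)}{t},
\]
so that $u_{p_c}(t)\leq e^{-\alpha t}$ for all $t\geq0$. Opening an ascent shows that $u_{p_c}(1)\geq p_c^N$, so $\alpha$ is finite.

\begin{lemma}
\label{lem:alpha}
The climbing exponent has the following properties.
\begin{enumerate}
\item For every $\beta>\alpha$ there exist $p<p_c$ and $c>0$ such that $u_p(t)\geq ce^{-\beta t}$ for all $t\geq0$.
\item $\alpha\geq1$.
\item There exists $C_1$ such that, whenever $a\leq h(v)\leq b$,
\[
\bP_{p_c}\bigl(v\xleftrightarrow{H_a}H_b\bigr)\preceq\exp\bigl[C_1(h(v)-a)-\alpha(b-h(v))\bigr].
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For item 1, choose $s>0$ with $u_{p_c}(s)>e^{-\beta s}$. By left-continuity, $u_p(s)>e^{-\beta s}$ for some $p<p_c$. Then \eqref{eq:supermult} gives $u_p(t)\geq u_p(s)^{\lceil t/s\rceil}\geq e^{-\beta s}e^{-\beta t}$.

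For item 2, let $p<p_c$. A union bound, Lemma~\ref{lem:height}, \eqref{eq:MTP} and sharpness give
\[
e^tu_p(t)\leq\sum_{v\in\cO}\sum_{x\in V}T_p(v,x)e^{h(x)-h(v)}
\preceq\sum_{v\in\cO}\sum_{x\in V}T_p(v,x)\Delta(v,x)
=\sum_{v\in\cO}\bE_p|K_v|<\infty
\]
for all $t\geq0$. By item 1, every $\beta>\alpha$ must then satisfy $\beta\geq1$.

For item 3, put $r=h(v)-a$ and $t=b-h(v)$, and let $w$ attain the minimum defining $u_{p_c}(t)$. By quasi-transitivity there is a constant $R$ such that each vertex is joined to each orbit by a path of length at most $R$ along which the height varies by at most $R$. Follow an ascent from $w$ for $N\lceil r+R\rceil$ steps, and then follow such a path to a vertex $v'$ in the orbit of $v$. The resulting path lies in $H_{h(w)}$, and $h(v')\geq h(w)+r$. If this path is open and $v'$ is connected to $H_{h(v')+t}$ in $H_{h(v')-r}$, then $w$ is connected to $H_{h(w)+t}$ in $H_{h(w)}$. By the Harris inequality and invariance,
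\[
p_c^{N\lceil r+R\rceil+R}\,\bP_{p_c}\bigl(v\xleftrightarrow{H_a}H_b\bigr)\leq u_{p_c}(t)\leq e^{-\alpha t}.\qedhere
\]
\end{proof}

\subsection{Large sets climb}

If different vertices climbed independently, about $e^{\alpha t}$ of them would be enough for one to gain height $t$. The next proposition says that this prediction is nearly correct for every set, whatever its geometry. The danger is that the successful vertices might all lie in a few very large clusters. This cannot happen just below $p_c$, where clusters are small, and by Lemma~\ref{lem:alpha} it costs little to work there.

\begin{prop}
\label{prop:sets}
For every $\beta>\alpha$ there exists $L\geq1$ such that
\[
\bP_{p_c}\bigl(A\xleftrightarrow{H_b}H_{b+t}\bigr)\geq\frac12
\]
for all $b\in\R$, all $t\geq0$, and all $A\subseteq H_b$ with $|A|\geq Le^{\beta t}$.
\end{prop}

\begin{proof}
Fix $\beta'\in(\alpha,\beta)$, and use Lemma~\ref{lem:alpha} to choose $p<p_c$ and $c>0$ with $u_p(t)\geq2ce^{-\beta't}$ for all $t\geq0$. By sharpness, there is an $M\geq 1$ such that $\bP_p(|K_x|>M(t+1))\leq ce^{-\beta't}$ for all $x\in V$ and $t\geq0$. Call $x\in A$ \emph{good} if
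\[
x\xleftrightarrow{H_b}H_{b+t}\qquad\text{and}\qquad|K_x|\leq M(t+1).
\]
By \eqref{eq:onepoint}, each $x\in A$ is good with $\bP_p$-probability at least $ce^{-\beta't}$.

Let $Y$ be the number of clusters of the configuration restricted to $H_b$ that meet both $A$ and $H_{b+t}$. Every good vertex belongs to one of these clusters, and none of them contains more than $M(t+1)$ good vertices. Hence
\[
\bE_pY\geq\frac{|A|\,ce^{-\beta't}}{M(t+1)}\geq\frac{Lc\,e^{(\beta-\beta')t}}{M(t+1)}.
\]
Choose $L$ so that the right-hand side is at least $1$ for all $t\geq0$.

Let $q=\bP_p(A\xleftrightarrow{H_b}H_{b+t})$. Distinct clusters provide disjoint paths, so $\bP_p(Y\geq j)\leq q^j$ by the BK inequality. Thus $1\leq\bE_pY\leq\sum_{j\geq1}q^j$, which forces $q\geq1/2$. The event in question is increasing, so the same bound holds at $p_c$.
\end{proof}

\section{Moment estimates in a slab}
\label{sec:moments}

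This section is devoted to the following bound on the expected number of points that a critical cluster reaches near the top of a slab.

\begin{prop}
\label{prop:first}
Let $\eps>0$. For every $v\in V$ and every integer $n\geq1$ we have, with $a=h(v)$,
\[
\bE_{p_c}\bigl|K_v^{a,a+n}\cap H_{a+n-1}\bigr|\preceq_\eps e^{-(1-\eps)n}.
\]
\end{prop}

We will interpolate between a good bound on the fractional moments of the size of the exit set and a crude bound on its second moment. For this we use H\"older's inequality in the form
\begin{equation}
\label{eq:holder}
\bE X\leq\bE\bigl[X^\theta\bigr]^{\frac1{2-\theta}}\,\bE\bigl[X^2\bigr]^{\frac{1-\theta}{2-\theta}},
\qquad X\geq0,\quad 0<\theta<1.
\end{equation}

\subsection{Fractional moments}

\begin{lemma}
\label{lem:fractional}
For every $0<\theta<1$, every $a<b$ and every $v\in S_{a,b}$,
\[
\bE_{p_c}\bigl[|Z_v^{a,b}|^\theta\bigr]\preceq_\theta\exp\bigl[C_1(h(v)-a)-(b-h(v))\bigr].
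\]
\end{lemma}

\begin{proof}
Write $Z=Z_v^{a,b}$, and let $\kappa$ be the right-hand side. Since $\alpha>0$, we can choose $\beta$ with $\alpha<\beta<\alpha/\theta$. Let $L$ be given by Proposition~\ref{prop:sets}, and put $m_j=Le^{\beta j}$. By \eqref{eq:markov}, Proposition~\ref{prop:sets}, and items 2 and 3 of Lemma~\ref{lem:alpha},
\[
\bP_{p_c}(|Z|\geq m_j)\leq2\,\bP_{p_c}\bigl(v\xleftrightarrow{H_a}H_{b+j}\bigr)\preceq\kappa e^{-\alpha j}
\]
for all $j\geq0$. Lemma~\ref{lem:alpha} also gives $\bP_{p_c}(Z\neq\emptyset)\preceq\kappa$. Therefore
\[
\bE_{p_c}\bigl[|Z|^\theta\bigr]\leq m_0^\theta\,\bP_{p_c}(Z\neq\emptyset)+\sum_{j\geq0}m_{j+1}^\theta\,\bP_{p_c}(|Z|\geq m_j)
\preceq_\theta\kappa\sum_{j\geq0}e^{(\theta\beta-\alpha)j}\preceq_\theta\kappa.\qedhere
\]
\end{proof}

\subsection{From fractional moments to the first moment}

We first compare the cluster inside a slab with its exit set.

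\begin{lemma}
\label{lem:exit}
There exists $C_2$ such that
\[
\bE_p\bigl|K_v^{a,b}\cap H_{b-k}\bigr|\leq e^{C_2k}\,\bE_p|Z_v^{a,b}|
\]
for all $p\in[p_c/2,p_c]$, all $a<b$ and $v\in S_{a,b}$, and all integers $k\geq1$.
\end{lemma}

\begin{proof}
From each $x\in S_{a,b}\cap H_{b-k}$, follow a fixed ascent until it first enters $H_b$, at a vertex $\phi(x)$. This takes at most $Nk$ steps. If these steps are open and $x\in K_v^{a,b}$, then $\phi(x)\in Z_v^{a,b}$. The Harris inequality gives
\[
\bP_p\bigl(x\in K_v^{a,b}\bigr)\leq p^{-Nk}\,\bP_p\bigl(\phi(x)\in Z_v^{a,b}\bigr).
\]
Each vertex has at most $(D+1)^{Nk}$ preimages under $\phi$, so the claim follows by summing over $x$.
\end{proof}

\begin{lemma}
\label{lem:second}
There exists $C_3$ such that $\bE_{p_c}\bigl[|Z_v^{a,a+n}|^2\bigr]\preceq e^{C_3n}$ for all $a\in\R$, all integers $n\geq1$, and all $v\in S_{a,a+n}$.
\end{lemma}

\begin{proof}
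Write $S=S_{a,a+n}$ and $Z_v=Z_v^{a,a+n}$. Let $p\in[p_c/2,p_c)$ and put $\sigma=\sup_{v\in S}\bE_p|K_v^S|$, which is finite by sharpness. Since $|Z_v|\leq D|K_v^S|$, the tree-graph inequality \eqref{eq:tree} gives
\begin{equation}
\label{eq:Zsecond}
\bE_p\bigl[|Z_v|^2\bigr]\leq D^2\sigma^3
\end{equation}
for all $v\in S$. Lemma~\ref{lem:fractional} and monotonicity in $p$ give $\bE_p[|Z_v|^{2/3}]\preceq e^{C_1n}$ for all $v\in S$. Now apply Lemma~\ref{lem:exit} with $k=n$, followed by \eqref{eq:holder} with $\theta=2/3$:
\[
\sigma\leq e^{C_2n}\sup_{v\in S}\bE_p|Z_v|
\leq e^{C_2n}\sup_{v\in S}\bE_p\bigl[|Z_v|^{2/3}\bigr]^{3/4}\,\bE_p\bigl[|Z_v|^2\bigr]^{1/4}
\preceq e^{(C_1+C_2)n}\sigma^{3/4}.
\]
As $\sigma$ is finite, it follows that $\sigma\preceq e^{4(C_1+C_2)n}$. By \eqref{eq:Zsecond}, the claimed bound holds at $p$ with $C_3=12(C_1+C_2)$ and with an implicit constant that does not depend on $p$. Finally, $\bE_p[|Z_v|^2]=\sum_{x,y}\bP_p(x,y\in Z_v)$ is a sum of probabilities of connection events, so we may let $p\uparrow p_c$ by monotone convergence.
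\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:first}]
Let $0<\theta<1$. Apply Lemma~\ref{lem:exit} with $k=1$, and then insert Lemmas \ref{lem:fractional} and \ref{lem:second} into \eqref{eq:holder}. Since $a=h(v)$, this gives
\[
\bE_{p_c}\bigl|K_v^{a,a+n}\cap H_{a+n-1}\bigr|\preceq\bE_{p_c}|Z_v^{a,a+n}|
\preceq_\theta\exp\left[-\frac{1-C_3(1-\theta)}{2-\theta}\,n\right].
\]
The constant $C_3$ does not depend on $\theta$, so the fraction tends to $1$ as $\theta\uparrow1$.
\end{proof}

\section{Tiltability at and above the critical point}
\label{sec:tiltable}

We now pass from slabs to the whole graph and prove Theorem~\ref{thm:pcpt}.

\subsection{The bridge decomposition}

The \textbf{span} of a finite path is the difference between its greatest and least heights. A \textbf{bridge} is a simple path, possibly of length zero, all of whose heights lie weakly between those of its two endpoints. Let $B_p(x,y)$ be the probability that $x$ and $y$ are joined by an open bridge. This function is symmetric and invariant. Put
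\[
W_{p,\lambda}=\sum_{v\in\cO}\sum_{x\in V}B_p(v,x)\Delta^\lambda(v,x).
\]

\begin{lemma}[Hammersley--Welsh inequality]
\label{lem:HW}
We have $\|T_p\|_\lambda\leq W_{p,\lambda}\exp(2W_{p,\lambda})$ for all $p\in[0,1]$ and $\lambda\in\R$.
\end{lemma}

\begin{proof}
Call a simple path \emph{anchored} if its first vertex is its unique lowest or its unique highest vertex. Cut an anchored path of positive length at the last time it attains the opposite extreme height. The first piece is a bridge with the same span as the path. The second piece is anchored, and has strictly smaller span because it avoids the original first vertex. By induction, every anchored path is a concatenation of zero or more bridges with strictly decreasing spans.

Now let $(x_0,\ldots,x_n)$ be any simple path. Let $i$ be the first time it attains its greatest height, and let $j$ be the last time it attains its least height. If $i>j$, exchange the words `greatest' and `least' in these definitions, after which $i\leq j$. Then $(x_i,\ldots,x_j)$ is a bridge, while $(x_i,x_{i-1},\ldots,x_0)$ and $(x_j,\ldots,x_n)$ are anchored. So every simple path is a concatenation of edge-disjoint bridges whose spans form a sequence
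\[
r_1,\ldots,r_k,\ s,\ t_1,\ldots,t_\ell
\qquad\text{with}\qquad k,\ell\geq0,\quad r_1<\cdots<r_k,\quad t_1>\cdots>t_\ell.
\]

For each of the countably many possible spans $s$, let $B^{(s)}(x,y)=B_p(x,y)\mathbf 1(|h(x)-h(y)|=s)$. A union bound over the spans and endpoints of the bridges, together with the BK inequality, gives the entrywise bound
\[
T_p\leq\sum B^{(r_1)}\cdots B^{(r_k)}B^{(s)}B^{(t_1)}\cdots B^{(t_\ell)},
\]
where the sum runs over all sequences as above. A strictly increasing or strictly decreasing sequence is determined by its set of terms. Writing $w_s=\|B^{(s)}\|_\lambda$ and using submultiplicativity, we get
\[
\|T_p\|_\lambda\leq\Bigl(\sum_sw_s\Bigr)\prod_s(1+w_s)^2\leq\Bigl(\sum_sw_s\Bigr)\exp\Bigl(2\sum_sw_s\Bigr).
\]
By invariance, the supremum defining $w_s$ is attained in $\cO$, and so $\sum_sw_s\leq W_{p,\lambda}$.
\end{proof}

\subsection{Completing the proof}

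\begin{proof}[Proof of Theorem~\ref{thm:pcpt}]
Let $0<\lambda<1$. We first show that $\|T_{p_c}\|_\lambda<\infty$. The contribution of upward bridges to $W_{p_c,\lambda}$ is
\[
U_\lambda=\sum_{v\in\cO}\sum_{x\in V}B_{p_c}(v,x)\Delta^\lambda(v,x)\mathbf 1\bigl(h(x)\geq h(v)\bigr).
\]
Let $a=h(v)$, and suppose that an open bridge joins $v$ to a vertex $x$ with $n-1\leq h(x)-a<n$, where $n\geq1$. Then $x\in K_v^{a,a+n}\cap H_{a+n-1}$ and $\Delta^\lambda(v,x)\preceq e^{\lambda n}$. Proposition~\ref{prop:first} with $\eps=(1-\lambda)/2$ therefore gives
\[
U_\lambda\preceq_\lambda\sum_{n\geq1}e^{\lambda n}e^{-(1-\eps)n}<\infty.
\]
By \eqref{eq:MTP} and the symmetry of $B_{p_c}$, the pairs with $h(x)\leq h(v)$ contribute exactly $U_{1-\lambda}$ to $W_{p_c,\lambda}$. This is also finite, since $0<1-\lambda<1$. Thus $W_{p_c,\lambda}<\infty$, and Lemma~\ref{lem:HW} shows that $\|T_{p_c}\|_\lambda<\infty$. In particular $p_c<1$, since $\|T_1\|_\lambda=\infty$.

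It remains to increase $p$ a little. Let $0<\eta<1$ and $p=p_c+(1-p_c)\eta$, and realise $G[p]$ as the union of $G[p_c]$ with an independent copy of $G[\eta]$. A simple path in $G[p]$ consists of some number $k\geq 0$ of distinct edges of $G[\eta]$, which separate $k+1$ edge-disjoint paths of $G[p_c]$. If $J$ is the adjacency matrix of $G$, independence and the BK inequality give
\[
T_p\leq\sum_{k\geq0}T_{p_c}(\eta JT_{p_c})^k,
\qquad\text{so that}\qquad
\|T_p\|_\lambda\leq\sum_{k\geq0}\eta^k\|J\|_\lambda^k\|T_{p_c}\|_\lambda^{k+1}.
\]
We have $\|J\|_\lambda<\infty$ by quasi-transitivity and local finiteness, so the series converges when $\eta$ is small. Hence $p_c(G)<p_c(G,\Gamma,\lambda)$. The inequality $p_c(G,\Gamma,\lambda)\leq p_t(G,\Gamma)$ holds by definition.
\end{proof}

\section{Non-uniqueness and the triangle condition}
\label{sec:consequences}

Using Theorem~\ref{thm:pcpt}, fix $p_*>p_c$ with $\|T_{p_*}\|_{1/2}<\infty$.

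\begin{proof}[Proof of Theorems \ref{thm:pcpu} and \ref{thm:pcph}]
If $p\leq p_*$ then, almost surely for every $v$,
\[
\sum_{x\in K_v}\Delta(v,x)\leq\Bigl(\sum_{x\in K_v}\Delta^{1/2}(v,x)\Bigr)^2<\infty.
\]
Thus all clusters are light, and $p_h\geq p_*>p_c$.

Next, let $p$ be any parameter at which infinite clusters exist almost surely, and let $I$ be their union. The Harris inequality and quasi-transitivity give $\inf_x\bP_p(x\in I)>0$. For fixed $v$ there are infinitely many $x$ with $\Delta(v,x)\geq1$. By Fatou's lemma, $I$ contains infinitely many of them with positive probability, and in that case $I$ is heavy. Changing finitely many edges changes $I$ by a finite set, so Kolmogorov's zero-one law shows that $I$ is heavy almost surely.

It follows that a unique infinite cluster must be heavy, so $p_h\leq p_u$. If $p_c<p<p_h$ then all clusters are almost surely light, because the existence of a heavy cluster is also a tail event. Since $I$ is heavy, it must then consist of infinitely many clusters.
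\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:triangle}]
Since $\Delta(v,v)=1$, we have $T_{p_c}^3(v,v)\leq\|T_{p_c}^3\|_{1/2}\leq\|T_{p_c}\|_{1/2}^3<\infty$.
\end{proof}

\section{Closing remarks}
\label{sec:remarks}

\paragraph{The two-point operator.}
For a fixed vertex $o$, the positive function $f=\Delta^{1/2}(o,\cdot)$ satisfies $T_{p_*}f\leq\|T_{p_*}\|_{1/2}\,f$. Since $T_{p_*}$ is symmetric, the Schur test shows that it is a bounded operator on $\ell^2(V)$. This recovers the $\ell^2$ case of \cite[Theorem 2.9]{Hhyp}, which is the statement used for nonunimodular graphs in \cite{OAI}.

\paragraph{Anisotropic percolation.}
Suppose that each edge $e$ is open with probability $1-(1-p)^{\rho_e}$, where the weights $\rho_e$ are positive and $\Gamma$-invariant. Sharpness for this model is covered by the long-range results of \cite{AV}. The proofs above then need only one change: the probability that a given edge is open, or is sprinkled, must be bounded by its minimum or maximum over the finitely many edge orbits. Thus Theorem~\ref{thm:pcpt} also holds in this setting.

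\paragraph{Other values of the tilt.}
Proposition~\ref{prop:sets} relies on clusters being small just below the parameter under study, so the argument is specific to $p_c$. It does not settle the conjecture, made in \cite[Section 8]{H}, that $\lambda\mapsto p_c(G,\Gamma,\lambda)$ is continuous and strictly increasing on all of $(-\infty,1/2]$.

\end{document}
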